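\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, tikz, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\capp}{{\cap}}
\newcommand{\cupp}{{\cup}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{A State Sum and a Short Proof for the\\ Affine $E_7$ Subfactor Planar Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Molander's theorem that one box and four skein relations present the unshaded affine $E_7$ subfactor planar algebra, and that its jellyfish algorithm is a well-defined surjection onto $\C$. The algorithm turns out to compute an explicit sum over the orientations of a diagram, and the two leaf relations follow from a sign. We also give a short proof that the relations are necessary.
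\end{abstract}

\section{Introduction}

Jones' planar algebras \cite{Jon99} describe the standard invariant of a subfactor by diagrams, so they can be specified by generators and skein relations. The \textbf{Kuperberg program} of Morrison, Peters, and Snyder \cite{MPS10} asks for such presentations, and for proofs that start from them. Below index 4, presentations were found in \cite{MPS10, Big10}. At index 4 the finite principal graphs are affine Dynkin diagrams \cite{Pop94}. Type $A$ is treated in \cite{Mol24}, and \cite{BBH16, DT24, Rey25} give related diagrammatics for finite subgroups of $SU(2)$.

Molander \cite{Mol26} gave a presentation for affine $E_7$. Her proof has two long parts. The first shows that the relations do not collapse the planar algebra to zero. For this she checks that the jellyfish algorithm of \cite{BPMS12} is independent of each choice made in running it, using moves on arcs, recoupling formulas, and evaluations of diagrams with up to six boxes. The second shows that the principal graph stops at its two leaves. For this she expands the projections there and proves that diagrams with up to four boxes on top of a Jones-Wenzl projection vanish.

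In this paper, each part is replaced by one observation.
\begin{enumerate}
\item \emph{The jellyfish algorithm computes a state sum.} Orient the strands in all possible ways, and give each box the weight $\frac52$, $\pm\frac12$, or $0$. The quadratic relation becomes the spectrum of a $5\times5$ matrix, and the jellyfish relation becomes a telescoping sum. So there is no need to compare two runs of the algorithm.
\item \emph{The leaf relations follow from a sign.} The projections that must vanish are killed by caps and lie in the 5th and 7th box spaces. Since 5 and 7 are odd, rotation by $\pi$ multiplies them by $-1$. But a rotated idempotent is an idempotent, so they are zero.
\end{enumerate}
Minimality of the projections and positivity then follow together from one dimension count. No result of \cite{Mol26} is used, and we do not assume that a planar algebra with this principal graph exists.

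Several ingredients come from earlier work. The presentation, the explicit projections, and the statements of the theorems are Molander's, apart from the formula for the invariant. The closest method is Bigelow's for $E_8$ \cite[Section 4]{Big10}. The leg count in Lemma \ref{lem:few} is his argument. He also kills uncappable elements by computing a full rotation in two ways. That test gives nothing at index 4, and Lemma \ref{lem:click} refines it to a single click, as \cite{Mol26} does for the generator. Lemma \ref{lem:wenzl} is Wenzl's recursion \cite{Wen87}, the basis of walks is the one in \cite{MPS10}, and Section \ref{sec:necessary} uses annular consequences in the manner of \cite{Jon01}. Summing over orientations is the usual passage from loops to a vertex model \cite{BKW76}. Our weights come from Klein's invariant $x^8+14x^4y^4+y^8$ of the binary octahedral group \cite{Kle84}, as the McKay correspondence \cite{McK80} suggests, and the $5\times 5$ matrix is the classical splitting of $d$-orbitals in a cubic field \cite{Bet29}. The proofs themselves use no group theory.

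Section \ref{sec:background} fixes notation. Section \ref{sec:general} contains the lemmas that hold in any planar algebra of index 4. Section \ref{sec:sufficient} proves that the relations are sufficient (Theorem \ref{thm:main}) and that the algorithm is well defined (Theorem \ref{thm:jellyfish}). Section \ref{sec:necessary} proves that the relations are necessary (Theorem \ref{thm:necessary}).

\section{Background}\label{sec:background}

\subsection{Planar Algebras}

All planar algebras are unshaded and defined over $\C$. We write $X$ for a strand, $\emptyset$ for the empty diagram, $fg$ for $f$ stacked on top of $g$, and $f\otimes g$ for $f$ placed to the left of $g$. The space $\Hom(X^{\otimes n},X^{\otimes m})$ consists of the elements drawn with $n$ endpoints on the bottom and $m$ on the top. It is zero if $n+m$ is odd, and it is the box space $\cP_k$ if $n=m=k$. We write $\capp$ and $\cupp$ for the cap and cup, $\capp_j$ and $\cupp_j$ for a cap or cup in positions $(j,j+1)$ with the other strands vertical, $e_j=\cupp_j\capp_j$, and $1$ for an identity diagram.

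For $D\in\cP_k$, let $\tr(D)$ be its right trace, $E(D)\in\cP_{k-1}$ its right partial trace, and $\overline{D}$ its rotation by $\pi$. An element $D$ is \textbf{uncuppable} if $D\cupp_j=0$ for all $j$, and \textbf{uncappable} if $\capp_jD=0$ for all $j$. It is \textbf{U.C.C.S.} if it is both and its left and right partial traces are zero. In other words, joining any two cyclically adjacent endpoints of $D$ gives zero.

A \textbf{subfactor planar algebra} has $\dim\cP_0=1$, finite-dimensional box spaces, equal left and right traces on $\cP_1$, and an antilinear adjoint $*$, compatible with reflection, for which $\langle f,g\rangle=\tr(fg^*)$ is positive definite.

An element of $\Hom(X^{\otimes n},\emptyset)$ is said to have \textbf{$n$ legs}. Bending the top endpoints down on the right is a linear bijection $\cR$ from $\cP_k$ to the elements with $2k$ legs. Note that
\begin{equation}\label{eq:rainbow}
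\cR(D)\text{ is uncuppable}\iff D\text{ is uncuppable and uncappable, and }E(D)=0.
\end{equation}
The \textbf{click} $\rho$ carries the first leg over the top to the last position. Thus $\rho^k(\cR(D))=\cR(\overline{D})$ for $D\in\cP_k$.

\subsection{The Principal Graph}

A \textbf{projection} is an element $p=p^2=p^*$ of a box space. For projections $p\in\cP_k$ and $q\in\cP_l$, put $\Hom(q,p)=p\Hom(X^{\otimes l},X^{\otimes k})q$. We call $p$ \textbf{minimal} if $\Hom(p,p)$ is one-dimensional. We write $p\cong q_1\oplus\dots\oplus q_r$ if there are $u_i\in\Hom(q_i,p)$ with
\[
u_i^*u_j=\delta_{ij}q_i\qquad\text{and}\qquad \textstyle\sum_i u_iu_i^*=p.
\]
The \textbf{principal graph} has a vertex for each isomorphism class of minimal projections, and $v\otimes X$ is the direct sum of the neighbors of $v$. The graph of interest here is the affine $E_7$ diagram
\begin{equation}\label{eq:graph}
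\Gamma=\quad
\begin{tikzpicture}[baseline=0pt]
\draw (0,0)--(6,0) (3,0)--(3,.8);
\foreach \t in {0,...,6} \fill (\t,0) circle (2pt);
\node[below] at (0,0){$\emptyset$};
\foreach \t in {1,...,6} \node[below] at (\t,0){$P_{\t}$};
\fill (3,.8) circle (2pt) node[right]{$Q_4$};
\end{tikzpicture}
\end{equation}

\subsection{Crossings and the Jellyfish Relation}

Suppose a closed loop equals $2$, so that $(1-e_j)^2=1$. As in \cite{Mol26}, the two crossings are defined to be $\pm i(1-e_j)$. Put
\[
c_n=i^n(1-e_n)\cdots(1-e_2)(1-e_1)\in\cP_{n+1}.
\]
This is the leftmost strand crossing the other $n$, and its reflection $c_n^*$ is its inverse. When $n$ is even, it does not matter whether the strand passes over or under.

If $x$ has $n$ legs, we define the following elements with $n+2$ legs (see Figure \ref{fig:arcs}):
\[
x^{[0]}=\capp(X\otimes x\otimes X),\qquad x^{[j]}=x\capp_j\quad(1\le j\le n+1),\qquad T(x)=(x\otimes\capp)(c_n\otimes X).
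\]
The \textbf{jellyfish relation} for $x$ is the equation $x^{[0]}=T(x)$. It lets $x$ float upward past a strand.

\begin{figure}[h]
\centering
$x^{[0]}=$
\begin{tikzpicture}[scale=.45,baseline=12pt]
\foreach \t in {1,2,3,4} \draw (\t,0)--(\t,1.5);
\draw (.6,1.5) rectangle (4.4,2.4); \node at (2.5,1.95){$x$};
\draw[rounded corners=6pt] (0,0)--(0,2.9)--(5,2.9)--(5,0);
\end{tikzpicture}
\qquad $x^{[2]}=$
\begin{tikzpicture}[scale=.45,baseline=12pt]
\foreach \t in {0,3,4,5} \draw (\t,0)--(\t,1.5);
\draw (-.4,1.5) rectangle (5.4,2.4); \node at (2.5,1.95){$x$};
\draw (1,0) arc (180:0:.5);
\end{tikzpicture}
\qquad $T(x)=$
\begin{tikzpicture}[scale=.45,baseline=12pt]
\foreach \t in {1,2,3,4} \draw (\t,0)--(\t,1.5);
\draw (.6,1.5) rectangle (4.4,2.4); \node at (2.5,1.95){$x$};
\draw[white,line width=4pt] (.5,.8)--(4.5,.8);
\draw[rounded corners=6pt] (0,0)--(0,.8)--(5,.8)--(5,0);
\end{tikzpicture}
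\caption{Adding an arc to an element with four legs.}
\label{fig:arcs}
\end{figure}

\section{General Results at Index 4}\label{sec:general}

In this section $\cP$ is any planar algebra in which a closed loop equals $2$. We assume neither positivity nor any bound on dimensions.

We say that $g\in\Hom(X^{\otimes n},X^{\otimes m})$ \textbf{slides} if $c_m(X\otimes g)=(g\otimes X)c_n$. When $m=0$, bending the top endpoint down shows that this is the jellyfish relation for $g$.

\begin{lem}\label{lem:slide}
The elements $X$, $\capp$, and $\cupp$ slide. Linear combinations, products, and tensor products of sliding elements slide.
\end{lem}

\begin{proof}
The strand slides trivially. For the cap, $(\capp\otimes X)c_2=-(\capp\otimes X-X\otimes\capp)(1-e_1)=X\otimes\capp$. Reflecting this and using $c_2^*=c_2^{-1}$ handles the cup. Linear combinations and products are clear, and tensor products follow from $c_{m+n}=(X^{\otimes m}\otimes c_n)(c_m\otimes X^{\otimes n})$.
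\end{proof}

Let $x$ be uncuppable with $n\geq2$ legs. For $1\le j,l\le n+1$, one reads from Figure \ref{fig:arcs} that
\begin{equation}\label{eq:cups}
x^{[j]}\cupp_l=\begin{cases}2x& l=j,\\ x&l=j\pm1,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
x^{[0]}\cupp_l=\begin{cases}\rho(x)& l=1,\\ \rho^{-1}(x)&l=n+1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:click}
Let $x$ be uncuppable with $2k\geq 2$ legs. Then
\begin{equation}\label{eq:alternating}
T(x)=(-1)^k\big(x^{[1]}-x^{[2]}+\dots+x^{[2k+1]}\big).
\end{equation}
If $x$ slides, then $\rho(x)=(-1)^kx$.
\end{lem}

\begin{proof}
Put $y_j=x^{[j]}(1-e_{j-1})\cdots(1-e_1)$, so that $y_1=x^{[1]}$ and $T(x)=i^{2k}y_{2k+1}$. By \eqref{eq:cups}, $x^{[j]}e_{j-1}=x^{[j-1]}$ and $x^{[j]}e_l=0$ for $l\le j-2$. Hence $y_j=x^{[j]}-y_{j-1}$, which gives \eqref{eq:alternating}. If $x$ slides, then $\rho(x)=x^{[0]}\cupp_1=T(x)\cupp_1=(-1)^k(2x-x)$.
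\end{proof}

The next lemma will give both leaf relations.

\begin{lem}\label{lem:odd}
Let $k$ be odd and let $D\in\cP_k$ satisfy $D^2=D$. If $\cR(D)$ is uncuppable and slides, then $D=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:click}, each click multiplies $\cR(D)$ by $-1$. Rotation by $\pi$ is $k$ clicks, so $\overline{D}=-D$. Rotating $D^2=D$ gives $\overline{D}^2=\overline{D}$, that is, $D=-D$.
\end{proof}

Now suppose that $\cP$ has an adjoint. Call $(p,q,\lambda)$ a \textbf{Wenzl triple} if $p\in\cP_k$ and $q\in\cP_{k-1}$ are projections, $\lambda$ is real, $p$ is uncuppable (hence uncappable), $p(q\otimes X)=p$, and $E(p)=\lambda q$. In that case $\tr(p)=\lambda\tr(q)$.

\begin{lem}\label{lem:wenzl}
Let $(p,q,\lambda)$ be a Wenzl triple with $p\in\cP_k$ and $\lambda>0$, and put
\[
p'=p\otimes X-\lambda^{-1}(p\otimes X)e_k(p\otimes X).
\]
Then $(p',p,2-\lambda^{-1})$ is a Wenzl triple, and $p\otimes X\cong q\oplus p'$.
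\end{lem}

\begin{proof}
Let $u=\lambda^{-1/2}(p\otimes X)\cupp_k$. Then $u^*u=\lambda^{-1}E(p)=q$ and $uq=u=(p\otimes X)u$. So $uu^*$ is a projection under $p\otimes X$, and $p'=p\otimes X-uu^*$ is the complementary projection. This gives the direct sum, as well as $p'(p\otimes X)=p'$ and $p'u=0$. It follows that $p'\cupp_j=0$ for $j<k$, and that $p'\cupp_k=\lambda^{1/2}p'u=0$. Finally, $E(p')=2p-\lambda^{-1}p^2=(2-\lambda^{-1})p$.
\end{proof}

Starting from $(X,\emptyset,2)$, the lemma produces the \textbf{Jones-Wenzl projections} $f^{(k)}$, in Wenzl triples $(f^{(k)},f^{(k-1)},\frac{k+1}{k})$. By the recursion, $f^{(k)}-1$ is a linear combination of nonempty words in the $e_j$. So $Df^{(k)}=D$ for uncuppable $D$, and $f^{(k)}D=D$ for uncappable $D$.

\section{Sufficiency of the Affine \texorpdfstring{$E_7$}{E7} Relations}\label{sec:sufficient}

\begin{thm}[Molander]\label{thm:main}
Let $\cP$ be the planar algebra generated by a self-adjoint box $S\in\cP_4$ with the following relations, where $s=\cR(S)$:
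\begin{enumerate}[label=\textup{(\roman*)}]
\item a closed loop equals $2$;
\item $S$ is U.C.C.S.;
\item $S^2=6f^{(4)}+S$;
\item $s^{[0]}=T(s)$.
\end{enumerate}
Then $\cP$ is an unshaded subfactor planar algebra with principal graph \eqref{eq:graph}, where $P_k=f^{(k)}$ for $k\le3$ and
\begin{align*}
P_4&=\tfrac35f^{(4)}-\tfrac15S, & P_5&=P_4\otimes X-\tfrac43(P_4\otimes X)e_4(P_4\otimes X),\\
Q_4&=\tfrac25f^{(4)}+\tfrac15S, & P_6&=P_5\otimes X-\tfrac32(P_5\otimes X)e_5(P_5\otimes X).
\end{align*}
\end{thm}

Relation (iv) says that $s$ slides. Every diagram is built from $X$, $\capp$, $\cupp$, and $s$ by products and tensor products, so by Lemma \ref{lem:slide} \emph{every element of $\cP$ slides}. Lemma \ref{lem:click} gives $\rho(s)=s$, so the position of the marked point on a box is immaterial. Also, the reflection of (iv) is the statement that $s^*$ slides, and (i)--(iii) are preserved by reflection. Hence the adjoint is well defined on $\cP$.

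\subsection{The State Sum}

For a word $a\in\{0,1\}^n$, put $|a|=a_1+\dots+a_n$ and $\eps(a)=(-1)^{a_1+a_3+a_5+\cdots}$. Exchanging two unequal adjacent letters preserves $|a|$ and changes the sign of $\eps(a)$. Set
\[
w_0=w_8=\tfrac52,\qquad w_4=\tfrac12,\qquad w_m=0\ \text{ for all other integers }m.
\]

\begin{defn}
Let $D$ be a diagram of strands and $S$-boxes, without crossings. A \textbf{state} of $D$ is a choice of orientation for each strand, closed loops included. Number the legs of each box counterclockwise from its marked point, which is the order of the legs of $s$. In a given state, let $a_j=1$ if leg $j$ points away from the box and $a_j=0$ otherwise. The \textbf{weight} of the box is $\eps(a)w_{|a|}$. For closed $D$, define
\[
Z(D)=\sum_{\text{states}}\ \prod_{\text{boxes}}\eps(a)\,w_{|a|}.
\]
If $D$ has endpoints, $Z(D)$ is a matrix. Its $(u,v)$ entry is the same sum taken over the states that read $u$ along the top and $v$ along the bottom, with $1$ for up and $0$ for down.
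\end{defn}

Extend $Z$ linearly. It is invariant under isotopy, and it satisfies $Z(fg)=Z(f)Z(g)$ and $Z(f\otimes g)=Z(f)\otimes Z(g)$.

\begin{lem}\label{lem:state}
$Z$ respects relations \textup{(i)--(iv)}. It is therefore well defined on $\cP$, and $\emptyset\neq0$ in $\cP$.
\end{lem}

\begin{proof}
(i) A loop has two orientations.

(ii) A strand joining two cyclically adjacent legs of a box has two orientations. They give the same $|a|$ and opposite $\eps(a)$, since exactly one of the two legs has an odd number. So the states cancel in pairs.

(iii) By (i) and (ii), $S^2-S-6f^{(4)}=(S-3)(S+2)f^{(4)}$. A vector in the image of $Z(f^{(4)})$ is killed by every cap, so its coordinates change sign when an adjacent $01$ is replaced by $10$. It therefore lies in the span of $\xi_0,\dots,\xi_4$, where $\xi_q$ has $v$-coordinate $\eps(v)$ if $|v|=q$ and $0$ otherwise.

The box $S$ with top word $u$ and bottom word $v$ has $a=(1-v_1,1-v_2,1-v_3,1-v_4,u_4,u_3,u_2,u_1)$. Hence
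\[
Z(S)_{u,v}=(-1)^{|u|}\eps(u)\eps(v)\,w_{4+|u|-|v|},\qquad\text{so}\qquad Z(S)\xi_q=\binom4q\sum_{p=0}^4(-1)^pw_{4+p-q}\,\xi_p .
\]
In the basis $\xi_0,\dots,\xi_4$, this is the matrix
\[
\begin{pmatrix}
1/2&0&0&0&5/2\\ 0&-2&0&0&0\\ 0&0&3&0&0\\ 0&0&0&-2&0\\ 5/2&0&0&0&1/2
\end{pmatrix}.
\]
It is diagonalizable with eigenvalues $3$ and $-2$, which proves (iii).

(iv) By (i), (ii), and \eqref{eq:alternating}, we must show that $Z$ kills $\sum_{j=0}^9(-1)^js^{[j]}$. Fix the orientations at the ten endpoints. Let $b_j=1$ if the $j$th one points down and $b_j=0$ otherwise, and put $b_0=b_{10}$. We claim that for $0\le j\le 9$, the corresponding entry of $Z(s^{[j]})$ is
\begin{equation}\label{eq:telescope}
(-1)^j\,\eps(b)\,w_{|b|-1}\,(b_j-b_{j+1}).
\end{equation}
If $b_j=b_{j+1}$, the added arc cannot be oriented, and the entry is zero. Otherwise there is exactly one state. Its box word $a$ is $b$ with the two ends of the arc deleted, so $|a|=|b|-1$.

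Let $o$ be the odd one of $j$ and $j+1$. For $j\ge1$, the remaining letters keep the parity of their positions, so $\eps(a)=(-1)^{b_o}\eps(b)$. For $j=0$, they all change parity. But we may assume that $|a|$ is even, since otherwise $w_{|a|}=0$, and then the odd and even positions of $a$ give the same sign. So again $\eps(a)=(-1)^{b_o}\eps(b)$. Since $(-1)^{b_o}=(-1)^j(b_j-b_{j+1})$, the claim follows.

Multiplying \eqref{eq:telescope} by $(-1)^j$ and summing gives a multiple of $\sum_{j=0}^9(b_j-b_{j+1})=0$.

Finally, $Z(\emptyset)=1$, so $\emptyset\ne0$.
\end{proof}

\subsection{The Jellyfish Algorithm}

A \textbf{train} \cite{BP14} is a diagram $s^{\otimes m}t$, where $t$ is a Temperley-Lieb diagram. The \textbf{jellyfish algorithm} of \cite{Mol26} acts as follows on a closed diagram, and equally well on a diagram with $n$ legs.
\begin{enumerate}
\item Drag the boxes to the top one at a time, in any order and along any arcs, passing under each strand met on the way. Resolve the crossings to obtain a linear combination of trains.
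\item Apply the following moves, in any order, for as long as possible. Replace a loop by $2$. Discard a train in which two adjacent legs of one box are joined. If two neighboring boxes are joined by at least four strands, replace the $S^2$ formed by the innermost four with $6f^{(4)}+S$, and expand $f^{(4)}$.
\end{enumerate}
Each passage of a box under a strand, possibly one of its own legs, is an instance of (iv). The moves in step 2 are instances of (i)--(iii). So \emph{no step changes the element of $\cP$}. The algorithm stops, because the last move replaces a train by trains with fewer boxes.

\begin{lem}\label{lem:few}
If $n\le6$, no boxes remain when the algorithm stops. In particular, every element of $\cP$ with at most $6$ legs is a linear combination of Temperley-Lieb diagrams.
\end{lem}

\begin{proof}
Suppose that a train with $m\ge1$ boxes admits no move. No strand joins a box to itself, since an innermost such strand would join adjacent legs. Neighboring boxes share at most three strands.

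Suppose some strand joins boxes $j$ and $l$ with $l\ge j+2$, and choose it with $l-j$ minimal. It encloses box $j+1$, which by minimality is joined only to its two neighbors. That accounts for at most six of its eight legs, a contradiction. So only neighbors are joined, and $n\ge 8m-6(m-1)\ge8$.
\end{proof}

Thus a run of the algorithm on a closed diagram $D$ ends with a number $J(D)$.

\begin{thm}\label{thm:jellyfish}
Every run of the algorithm gives $J(D)=Z(D)$. Hence $J$ does not depend on the order of the boxes, the arcs, or the order of the reductions. It respects the defining relations and is an isomorphism $\cP_0\to\C$.
\end{thm}

\begin{proof}
We have $D=J(D)\,\emptyset$ in $\cP_0$, and applying $Z$ gives $Z(D)=J(D)$. The same equation shows that $\emptyset$ spans $\cP_0$, and $Z(\emptyset)=1$.
\end{proof}

\begin{rem*}
As a check, the state sum for $\tr(S^2)$ is $2\cdot(\frac52)^2+\binom84(\frac12)^2=30$. This agrees with the value $6\tr(f^{(4)})$ given by (ii) and (iii).
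\end{rem*}

\subsection{The Leaf Relations}

\begin{lem}\label{lem:fusion}
Each vertex $v$ of $\Gamma$, as defined in Theorem \ref{thm:main}, is an uncappable projection of positive trace, and $v\otimes X$ is isomorphic to the direct sum of the neighbors of $v$.
\end{lem}

\begin{proof}
The box $S$ absorbs $f^{(4)}$ and satisfies $(S-3)(S+2)f^{(4)}=0$. So $P_4$ and $Q_4$ are orthogonal projections with sum $f^{(4)}$. The Jones-Wenzl triples then give the required decompositions for $\emptyset$, $P_1$, $P_2$, and $P_3$.

Both $P_4$ and $Q_4$ are uncuppable, so they absorb $P_3\otimes X$. Since $E(S)=0$ and $E(f^{(4)})=\frac54P_3$, we have Wenzl triples $(P_4,P_3,\frac34)$ and $(Q_4,P_3,\frac12)$. Lemma \ref{lem:wenzl} continues them:
\[
(P_4,P_3,\tfrac34)\to(P_5,P_4,\tfrac23)\to(P_6,P_5,\tfrac12)\to(P_7,P_6,0),
\qquad
(Q_4,P_3,\tfrac12)\to(Q_5,Q_4,0).
\]
Here $P_5$ and $P_6$ are the elements in the theorem, while $P_7\in\cP_7$ and $Q_5\in\cP_5$ are defined by the recursion. The traces of $\emptyset,P_1,\dots,P_6,Q_4$ are thus $1,2,3,4,3,2,1,2$, and
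\[
P_4\otimes X\cong P_3\oplus P_5,\quad P_5\otimes X\cong P_4\oplus P_6,\quad P_6\otimes X\cong P_5\oplus P_7,\quad Q_4\otimes X\cong P_3\oplus Q_5.
\]
The projections $P_7$ and $Q_5$ have partial trace zero, so $\cR(P_7)$ and $\cR(Q_5)$ are uncuppable by \eqref{eq:rainbow}. They slide, as all elements of $\cP$ do. Since $7$ and $5$ are odd, Lemma \ref{lem:odd} gives $P_7=0$ and $Q_5=0$.
\end{proof}

\subsection{Minimal Projections and Positivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the walks $\gamma$ of length $k$ on $\Gamma$ that start at $\emptyset$, and let $v_\gamma$ be the last vertex of $\gamma$. By Lemma \ref{lem:fusion} and induction on $k$, we have $X^{\otimes k}\cong\bigoplus_\gamma v_\gamma$. That is, there are $u_\gamma\in\Hom(v_\gamma,X^{\otimes k})$ with $u_\gamma^*u_\eta=\delta_{\gamma\eta}v_\gamma$ and $\sum_\gamma u_\gamma u_\gamma^*=1$.

Let $v\ne\emptyset$ be a vertex. It lies in $\cP_n$ for some $1\le n\le6$. By Lemma \ref{lem:few}, $\Hom(v,\emptyset)$ is spanned by the elements $tv$, where $t$ is a Temperley-Lieb diagram with $n$ legs. Every such $t$ contains a cap, so $\Hom(v,\emptyset)=0$. Also $\Hom(\emptyset,\emptyset)=\C$ by Theorem \ref{thm:jellyfish}. Decomposing $X^{\otimes 2k}$, we find that
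\[
\dim\cP_k=\dim\Hom(X^{\otimes2k},\emptyset)
\]
is the number of closed walks of length $2k$ at $\emptyset$. This is the number of pairs $(\gamma,\eta)$ of walks of length $k$ with $v_\gamma=v_\eta$.

For each such pair, put $M_{\gamma\eta}=u_\gamma u_\eta^*\in\cP_k$. Then
\[
M_{\gamma\eta}^*=M_{\eta\gamma},\qquad M_{\gamma\eta}M_{\gamma'\eta'}=\delta_{\eta\gamma'}M_{\gamma\eta'},\qquad \tr(M_{\gamma\eta})=\delta_{\gamma\eta}\tr(v_\gamma).
\]
So the $M_{\gamma\eta}$ are pairwise orthogonal, and $\langle M_{\gamma\eta},M_{\gamma\eta}\rangle=\tr(v_\gamma)>0$. By the dimension count they form a basis. Hence $\cP_k$ is finite-dimensional and positive definite. Since $\cP_1=\C X$, its left and right traces agree, and $\cP$ is a subfactor planar algebra.

The same formulas show that $\cP_k$ is a direct sum of matrix algebras, one for each vertex reached in $k$ steps, with minimal projections $M_{\gamma\gamma}\cong v_\gamma$. Two vertices of the same parity are both reached for some $k$, and there are no nonzero morphisms between vertices of opposite parity. So the eight vertices are minimal and pairwise nonisomorphic, and every minimal projection is isomorphic to one of them. By Lemma \ref{lem:fusion}, the principal graph is $\Gamma$.
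\end{proof}

\section{Necessity of the Affine \texorpdfstring{$E_7$}{E7} Relations}\label{sec:necessary}

Let $\cQ$ be any unshaded subfactor planar algebra with principal graph \eqref{eq:graph}. We use the following standard facts \cite{Jon83, Jon99}. The category of projections of $\cQ$ is semisimple, and $\dim\cQ_k$ is the number of closed walks of length $2k$ at $\emptyset$. The traces of the vertices form the Perron-Frobenius eigenvector of the graph, and the eigenvalue is the value of a loop. The Temperley-Lieb diagrams are linearly independent when that value is at least $2$.

For $\Gamma$, a loop therefore equals $2$ and the traces are those found in Lemma \ref{lem:fusion}. Comparing Lemma \ref{lem:wenzl} with the graph gives $f^{(k)}\cong P_k$ for $k\le3$ and $f^{(4)}\cong P_4\oplus Q_4$. Choose representatives with $f^{(4)}=P_4+Q_4$, and put $S=3Q_4-2P_4$ and $s=\cR(S)$.

\begin{thm}[Molander]\label{thm:necessary}
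The element $S$ is self-adjoint, satisfies \textup{(i)--(iv)}, and generates $\cQ$. The resulting map $\cP\to\cQ$ is an isomorphism.
\end{thm}

\begin{proof}
Self-adjointness, (i), and (iii) are immediate. Since $S=f^{(4)}Sf^{(4)}$, it is uncuppable and uncappable. Its two partial traces therefore lie in $f^{(3)}\cQ_3f^{(3)}=\C f^{(3)}$. Each has trace $\tr(S)=3\cdot2-2\cdot3=0$, so each is zero. This proves (ii).

For (iv), give the elements with $n$ legs the inner product $\langle x,y\rangle=xy^*$. The map $\cR$ is an isometry, and so is $\rho$, by sphericality. In five steps there are $5$, $5$, and $1$ walks from $\emptyset$ to $P_1$, $P_3$, and $P_5$. So the elements with ten legs form a space of dimension $25+25+1=51$, in which the Temperley-Lieb diagrams span a subspace of dimension $42$. By (ii), a closed diagram with exactly one box is zero, so $s^{[0]},\dots,s^{[9]}$ are orthogonal to this subspace. These ten vectors lie in a space of dimension nine, so there is a nontrivial relation $\sum_j\alpha_js^{[j]}=0$.

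We have $\|s^{[0]}\|^2=2\|s\|^2$, and $\langle y,s^{[l]}\rangle=\langle y\cupp_l,s\rangle$ for $l\ge1$. So \eqref{eq:cups} gives
\[
0=\Big\|\sum_{j=0}^9\alpha_js^{[j]}\Big\|^2=\|\alpha_0\rho(s)+\alpha_1s\|^2+\sum_{j=1}^8|\alpha_j+\alpha_{j+1}|^2\|s\|^2+\|\alpha_0\rho^{-1}(s)+\alpha_9s\|^2.
\]
Thus $\alpha_1,\dots,\alpha_9$ alternate in sign and $|\alpha_0|=|\alpha_1|\neq0$. By \eqref{eq:alternating}, $s^{[0]}=aT(s)$ for a scalar $a$. In other words, $s$ slides at the cost of a factor $a$. Cups and $f^{(4)}$ slide at no cost, so
\[
c_4(X\otimes S)c_4^{-1}=aS\otimes X,\qquad c_4(X\otimes f^{(4)})c_4^{-1}=f^{(4)}\otimes X.
\]
Hence $aS$ also satisfies (iii), which gives $(a^2-a)S+6(a^2-1)f^{(4)}=0$. Since $S$ and $f^{(4)}$ are linearly independent, $a=1$. This proves (iv).

We now have a map $\cP\to\cQ$ that preserves adjoints and traces. It is injective because $\cP$ is positive definite. It is surjective because $\dim\cP_k$ and $\dim\cQ_k$ count the same walks.
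\end{proof}

\begin{cor}
Up to isomorphism, exactly one unshaded subfactor planar algebra has principal graph affine $E_7$.
\end{cor}

\begin{proof}
A nonzero projection $p$ has $\tr(p)^2=\tr(p\otimes\overline p)\ge1$, since $\emptyset$ is a summand of $p\otimes\overline p$. So $\emptyset$ is a vertex at which the Perron-Frobenius eigenvector is smallest, that is, the end of a long arm. The graph can thus be labeled as in \eqref{eq:graph}, and Theorems \ref{thm:main} and \ref{thm:necessary} apply.
\end{proof}

\end{document}
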